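\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wi}{\widetilde}
\newcommand{\G}{\Gamma}
\newcommand{\Gd}{\Gamma_{\rm dir}}
\newcommand{\Gi}{\Gamma_{\rm imp}}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Direct and inverse scattering by an unbounded rough interface with buried obstacles in the absence of absorption}
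\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-harmonic scattering by an unbounded rough interface with buried obstacles in $\R^n$, $n\ge2$. We first prove that the direct problem is well-posed for every bounded measurable interface and every Lipschitz obstacle, with no absorption required in the media or on the obstacle. This settles the case of sound-soft and sound-hard obstacles, which was left open by Lu and Zhang. The proof rests on a Rellich-type theorem, which shows that no compactly supported passive perturbation can destroy well-posedness. We then prove that point source data on two arbitrarily small horizontal patches determine the interface, the lower wave number, the obstacle and its boundary condition. If the patches lie at the same height, the modulus of the total field suffices. With the help of a recent local theorem of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann, this uniqueness result is obtained for every bounded refractive index in a strip for which the direct problem is well-posed.
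\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the scattering of time-harmonic waves by an unbounded rough interface under which impenetrable obstacles are buried, and the recovery of this structure from measurements made above it. Such problems arise in ground-penetrating radar and in underwater acoustics. The interface is the graph of a bounded function, which need not be flat or periodic at infinity. Without obstacles, rough surface problems have been analysed by integral equation methods (see, e.g. \cite{CZ,NAC}) and by variational methods (see, e.g. \cite{CE,CM,LR}).

We model the field by the equation $\Delta u+qu=-g$, where $q=k_1^2$ above the interface and $q=k_2^2$ below it. More generally, $q$ may be any bounded function with $\im q\ge0$ that takes these two values above and below a horizontal strip. On the obstacle we impose a Dirichlet, Neumann, impedance or mixed condition. As in \cite{CM}, the radiation condition is the angular spectrum representation.

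The closest work on the direct problem is that of Lu and Zhang \cite{LZ}, who treat $C^2$ interfaces and obstacles. They prove well-posedness when the lower medium absorbs energy or when part of the obstacle has an absorbing coating. For a sound-soft or sound-hard obstacle between lossless media they obtain a Fredholm operator, and they leave uniqueness open \cite[Remark 3.8]{LZ}. The question is whether the obstacle and the interface together can support a trapped mode. For stratified backgrounds, trapped modes are excluded by the analyticity of a Fourier transform of the field (see \cite{Weder,Hazard}, and \cite{ABFH} for junctions). That analyticity is not available for a rough interface, which couples all horizontal frequencies. Even for sound-soft surfaces, the weighted theory of \cite{CE} is confined to weights $(1+|x|)^r$ with $|r|<1$.

We show that there are no trapped modes. In fact, well-posedness depends only on the values of $q$ outside a bounded set (see Theorem \ref{thm:local} and Corollary \ref{cor:direct}). The key observation concerns functions whose Fourier transform vanishes in the ball $|\xi|<k$, as do the traces of a trapped mode. On such functions the multiplier $k/|\xi|$ is a contraction for the weight $|x|^N$, for every integer $N\ge0$ (see Lemma \ref{lem:gap}). This controls the branch point of the Dirichlet-to-Neumann operator uniformly in $N$. It follows that a trapped mode decays exponentially along the interface, and then that it vanishes. The strategy of excluding embedded eigenvalues by first proving exponential decay is familiar from the work of Froese and Herbst \cite{FH}.

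As for the inverse problem, the use of singular sources goes back to Isakov \cite{Isakov} and to Kirsch and Kress \cite{KK}. The main theorem of Lu and Zhang \cite[Theorem 5.4]{LZ} states that, in two dimensions, point source data on two line segments determine the interface, the obstacle and its boundary condition. It assumes that $k_2$ is known and that one of the two absorption hypotheses above holds. Yang, Li and Zhang \cite{YLZ} also recover $k_2$, for an interface that is flat outside a bounded set. Wu and Yang \cite{WY} recover an unbounded interface, $k_2$ and a transmission coefficient in lossless media without an obstacle. Bao, Liu, Li and Zhang \cite{BLLZ} consider a sound-hard obstacle in lossy media, with one source and with measurements on both sides of the structure. Phaseless data have been studied for locally rough surfaces in \cite{XZZ}, and phase recovery with a spherical reference wave in \cite{NS}.

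Our main result, Theorem \ref{thm:main}, holds in every dimension and requires no absorption. The interface need only be measurable and the obstacle Lipschitz. The wave number $k_2$ is recovered too, as is any bounded inhomogeneity outside the obstacle. When sources and receivers lie at the same height, no phase information is needed. For continuous interfaces between homogeneous media the proof uses only classical tools. For general $q$ it also uses the local theorem of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}, which builds on the solution of the local Calder\'on problem in \cite{OAI} (see also \cite{FK}). That theorem is formulated for Dirichlet Green's functions on compact manifolds. We pass from radiating Green's functions to this setting by a quantitative Runge approximation.

The rest of the paper is arranged as follows. Section \ref{sec2} formulates the direct problem, and Section \ref{sec3} proves the Rellich-type theorem and well-posedness. Section \ref{sec4} treats incident point sources and the Runge approximation. The inverse problem is solved in Section \ref{sec5}.

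\section{The direct problem and its variational formulation}\label{sec2}

Let $n\ge2$ and $d=n-1$, and write $x=(x',x_n)\in\R^d\times\R$. We set $\G_h=\{x_n=h\}$, $U_h^\pm=\{x_n\gtrless h\}$ and $S_h=\{|x_n|<h\}$. The plane $\G_h$ is identified with $\R^d$, and $\hat\phi$ is the unitary Fourier transform on $\R^d$. Unmarked norms and inner products are those of $L^2$. The ball with centre $y$ and radius $r$ is $B_r(y)$, and $B_r=B_r(0)$.

We assume that $k_1>0$ and that either $k_2>0$ or $\im k_2^2>0$. A \emph{medium} is a function $q\in L^\infty(\R^n)$ with $\im q\ge0$ such that, for some $h$, $q=k_1^2$ in $U_h^+$ and $q=k_2^2$ in $U_{-h}^-$. The main example is the two-layered medium
\begin{equation}\label{eq:qf}
q_f(x)=\begin{cases}k_1^2,&x_n>f(x'),\\ k_2^2,&x_n<f(x'),\end{cases}\qquad k_1^2\ne k_2^2,
\end{equation}
where $f:\R^d\to\R$ is bounded and measurable.

An \emph{obstacle} is a bounded open set $D$ with Lipschitz boundary, possibly empty, such that $\Om=\R^n\setminus\ov D$ is connected. Let $\Gd\subset\pa D$ be the relative interior of its closure, let $\ov{\Gd}\setminus\Gd$ have surface measure zero, and put $\Gi=\pa D\setminus\ov{\Gd}$. The boundary condition $\cB$ is
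\begin{equation}\label{eq:bc}
u=0\quad\text{on }\Gd,\qquad \pa_\nu u+i\beta u=0\quad\text{on }\Gi .
\end{equation}
Here $\nu$ points out of $D$, and $\beta\in L^\infty(\Gi)$ satisfies $\re\beta\ge0$. Either part may be empty, and $\beta=0$ is allowed. We call $\cC=(q,D,\cB)$ a \emph{configuration} and write $P=-\Delta-q$. Solutions of $Pu=0$ belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$ and have the unique continuation property.

Let $h$ be so large that $\ov D\subset S_h$ and $q$ is constant on $U_h^+$ and on $U_{-h}^-$. Put $\Om_h=\Om\cap S_h$, and let $\gamma_1,\gamma_2$ be the trace operators on $\G_h,\G_{-h}$. Let $\omega_j(\xi)=\sqrt{k_j^2-|\xi|^2}$, with the root in the closed first quadrant. The radiation condition is
\begin{equation}\label{eq:rad}
u(x)=(2\pi)^{-d/2}\int_{\R^d}e^{ix'\cdot\xi+i(|x_n|-h)\omega_j(\xi)}\,\widehat{\gamma_ju}(\xi)\dd\xi ,
\end{equation}
with $j=1$ in $U_h^+$ and $j=2$ in $U_{-h}^-$. If it holds for one $h$, it holds for all larger $h$.

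\medskip
\noindent{\bf Boundary Value Problem (BVP):} Given $g\in L^2(\Om)$ with bounded support, find $u$ with $Pu=g$ in $\Om$ such that \eqref{eq:bc} holds and, for all large $h$, $u\in H^1(\Om_h)$ and \eqref{eq:rad} holds.
\medskip

Let $T_j$ be the Fourier multiplier with symbol $i\omega_j$; it maps $H^{1/2}(\R^d)$ boundedly into $H^{-1/2}(\R^d)$. On $V_h=\{u\in H^1(\Om_h):u=0\text{ on }\Gd\}$ define the bounded sesquilinear form
\[
a(u,v)=\int_{\Om_h}(\nabla u\cdot\nabla\ov v-qu\ov v)\dd x-\sum_{j=1}^2(T_j\gamma_ju,\gamma_jv)-i\int_{\Gi}\beta u\ov v\dd s .
\]
As in \cite{CM,LZ}, if $S_h$ contains the support of $g$, then (BVP) is equivalent to finding $u\in V_h$ with
\begin{equation}\label{eq:var}
a(u,v)=(g,v)\qquad\text{for all }v\in V_h .
\end{equation}
Let $\cA:V_h\to V_h^*$ be the operator defined by $a$. We call $\cC$ \emph{well-posed} if $\cA$ is an isomorphism for all large $h$.

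\begin{lemma}\label{lem:form}
For $u,v\in V_h$ we have $a(u,v)=a(\ov v,\ov u)$ and
\begin{align}
\re a(u,u)&\ge\int_{\Om_h}(|\nabla u|^2-\re q\,|u|^2)\dd x+\int_{\Gi}\im\beta\,|u|^2\dd s\notag\\
&\ge\tfrac12\|u\|_{H^1}^2-C\|u\|^2,\label{eq:re}\\
-\im a(u,u)&=\int_{\Om_h}\im q\,|u|^2\dd x+\sum_{j=1}^2\int_{\R^d}\re\omega_j\,|\widehat{\gamma_ju}|^2\dd\xi+\int_{\Gi}\re\beta\,|u|^2\dd s.\label{eq:im}
\end{align}
If $\|u\|_{H^1}\le C\|\cA u\|_{V_h^*}$ for all $u\in V_h$, then $\cA$ is an isomorphism.
\end{lemma}

\begin{proof}
The symmetry holds because $\omega_j$ is even. Plancherel's theorem and the trace inequality on $\pa D$ give \eqref{eq:re} and \eqref{eq:im}. Under the last hypothesis $\cA$ is injective with closed range. If $v$ annihilates the range, then $\cA\ov v=0$ by symmetry, so $v=0$.
\end{proof}

\section{Well-posedness of the variational formulation}\label{sec3}

We first treat the interface alone, then prove the Rellich-type theorem, and finally add the obstacle.

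\subsection{The interface without obstacles}

The following proof is the Rellich identity argument of \cite{CM,LR}. We integrate along vertical lines, so that no regularity of $f$ is needed.

\begin{lemma}\label{lem:layer}
For every bounded measurable $f$, the configuration with $q=q_f$ and $D=\varnothing$ is well-posed.
\end{lemma}

\begin{proof}
If $k_2>k_1$, the reflection $x_n\mapsto-x_n$ exchanges the two wave numbers. We may therefore assume that $0<k_2<k_1$ or $\im k_2^2>0$. Let $h\ge\sup|f|+1$, let $u$ solve \eqref{eq:var} with $g\in L^2(S_h)$, and put $I=\|g\|\,\|u\|_{H^1}$. The extension of $u$ by \eqref{eq:rad} lies in $H^1(S_{h+1})$ and has its Laplacian in $L^2(S_{h+1})$. Hence $u\in H^2(S_h)$.

Put $\kappa=k_2^2$ in the lossless case and $\kappa=k_1^2-1$ in the absorbing case. Let $p=k_1^2$ above the interface and $p=\kappa$ below it. Then $-\Delta u-pu=g_1$, where $g_1=g+(q_f-p)u$. In the absorbing case, \eqref{eq:im} bounds the integral of $|u|^2$ over the part of $S_h$ below the interface by $CI$. In both cases, therefore, \eqref{eq:re} and \eqref{eq:im} give
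\begin{gather*}
\|g_1\|^2\le C(\|g\|^2+I),\qquad \int_{S_h}(|\nabla u|^2-p|u|^2)\dd x\le CI,\\
\int_{|\xi|<k_1}\omega_1^2\,|\widehat{\gamma_1u}|^2\dd\xi\le k_1I .
\end{gather*}
For almost every $x'$ we have $u(x',\cdot)\in H^1(-h,h)$, so $u_f(x')=u(x',f(x'))$ is defined. Multiply the equation by $2(x_n+h)\pa_n\ov u$, take real parts and integrate by parts, treating the term with $p$ on each vertical line separately. We obtain
\begin{multline*}
2\|\pa_nu\|^2+(k_1^2-\kappa)\int_{\R^d}(f+h)|u_f|^2\dd x'
=2h\int_{\G_h}\bigl(|\pa_nu|^2-|\nabla_{x'}u|^2+k_1^2|u|^2\bigr)\dd s\\
+\int_{S_h}(|\nabla u|^2-p|u|^2)\dd x+2\re\int_{S_h}g_1(x_n+h)\pa_n\ov u\dd x .
\end{multline*}
Since $\pa_nu=T_1\gamma_1u$ on $\G_h$, the integral over $\G_h$ equals $2\int_{|\xi|<k_1}\omega_1^2|\widehat{\gamma_1u}|^2\dd\xi$. Thus $\|\pa_nu\|^2+\|u_f\|^2\le C(\|g\|^2+I)$. Integration along vertical lines gives $\|u\|\le C(\|u_f\|+\|\pa_nu\|)$. With \eqref{eq:re} we get $\|u\|_{H^1}^2\le C(\|g\|^2+I)$, and hence $\|u\|_{H^1}\le C\|g\|$.

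Now let $u\in V_h$ be arbitrary. For large $\lambda$ the form $a+\lambda(\cdot,\cdot)$ is coercive, so there is $u_0$ with $a(u_0,\cdot)+\lambda(u_0,\cdot)=a(u,\cdot)$ and $\|u_0\|_{H^1}\le C\|\cA u\|_{V_h^*}$. The function $u-u_0$ solves \eqref{eq:var} with $g=\lambda u_0$. Hence $\|u\|_{H^1}\le C\|\cA u\|_{V_h^*}$, and Lemma \ref{lem:form} applies.
\end{proof}

\subsection{A Rellich-type theorem}

For $k>0$ put
\[
X_k=\{\phi\in L^2(\R^d):\hat\phi=0\text{ a.e. in }|\xi|<k\},
\]
and for $\sigma\ge0$ let $J_k^\sigma:X_k\to X_k$ be the multiplier with symbol $(k/|\xi|)^\sigma$. It is essential that the constant in the next lemma is exactly $1$.

\begin{lemma}\label{lem:gap}
Let $N\ge0$ be an integer and let $\sigma\ge0$. If $\phi\in X_k$ and $|x'|^N\phi\in L^2(\R^d)$, then
\[
\bigl\||x'|^NJ_k^\sigma\phi\bigr\|\le\bigl\||x'|^N\phi\bigr\| .
\]
\end{lemma}

\begin{proof}
By scaling we may take $k=1$. The function $\hat\phi$ lies in $H^N(\R^d)$ and is supported in $|\xi|\ge1$. By dilation, mollification and truncation, it is a limit in $H^N$ of functions in $C_0^\infty(\{|\xi|>1\})$. It is therefore enough to prove, for $\psi$ in the latter space, that
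\[
E(|\xi|^{-\sigma}\psi)\le E(\psi),\qquad\text{where }E(\psi)=((-\Delta)^N\psi,\psi).
\]
The form $E$ is diagonal with respect to the expansion in spherical harmonics. (For $d=1$ this is the splitting into even and odd parts, of degrees $0$ and $1$.) We may thus assume that
\[
\psi=\rho^{N-d/2}F(t)Y(\xi/\rho),\qquad \rho=|\xi|=e^t,\qquad F\in C_0^\infty(0,\infty),
\]
where $Y$ is a normalized spherical harmonic of degree $\ell$. With $\mu=\ell+d/2-1$ we have, for every real $\alpha$,
\[
-\Delta(\rho^\alpha FY)=\rho^{\alpha-2}\,Y\bigl(\mu^2-(\alpha+d/2-1+\pa_t)^2\bigr)F .
\]
Apply this $N$ times, and put $m_j=N-1-2j$ for $0\le j<N$. The set of the $m_j$ is symmetric about $0$, so
\[
\prod_j(\mu-m_j-\pa_t)(\mu+m_j+\pa_t)=\prod_j\bigl((\mu+m_j)^2-\pa_t^2\bigr).
\]
It follows that
\[
E(\psi)=\|p(\pa_t)F\|_{L^2(\R)}^2,\qquad p(z)=\prod_j(z+|\mu+m_j|).
\]
Multiplication of $\psi$ by $|\xi|^{-\sigma}$ replaces $F$ by $e^{-\sigma t}F$. Let $L(z)=(2\pi)^{-1/2}\int e^{-zt}F(t)\dd t$. Since $|p(is)|\le|p(\sigma+is)|$ for real $s$, Plancherel's theorem gives
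\begin{align*}
\|p(\pa_t)(e^{-\sigma t}F)\|^2&=\int_\R|p(is)L(\sigma+is)|^2\dd s\\
&\le\int_\R|p(\sigma+is)L(\sigma+is)|^2\dd s=\|e^{-\sigma t}p(\pa_t)F\|^2 .
\end{align*}
The last quantity is at most $\|p(\pa_t)F\|^2$, because $F$ is supported in $t>0$.
\end{proof}

In the rest of this subsection we assume that $k_1,k_2>0$, that $D=\varnothing$, and that $\cA$ is an isomorphism for a fixed $h$. The medium $q$ is otherwise arbitrary. For $0<\theta\le\pi/4$, define $\omega_j^\theta$ and $T_j^\theta$ by replacing $k_j^2$ with $k_j^2e^{2i\theta}$. Let $a^\theta$ be the form $a$ with $T_j^\theta$ in place of $T_j$; the medium inside $S_h$ is not changed. Since $\omega_j^\theta$ and $\omega_j$ both lie in the closed first quadrant,
\[
|\omega_j^\theta-\omega_j|^2\le|(\omega_j^\theta)^2-\omega_j^2|\le2k_j^2\theta .
\]
Hence there is $\theta_0>0$ such that the operators defined by $a^\theta$, $0<\theta\le\theta_0$, have uniformly bounded inverses. For $g\in L^2(S_h)$ and $\psi=(\psi_1,\psi_2)\in L^2(\R^d)^2$, let $u$ solve
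\begin{equation}\label{eq:theta}
a^\theta(u,v)=(g,v)+\sum_{j=1}^2(\psi_j,\gamma_jv)\qquad\text{for all }v\in H^1(S_h),
\end{equation}
and put $\Lambda_\theta(g,\psi)=(\gamma_1u,\gamma_2u)$. The next lemma is an estimate of Combes--Thomas type \cite{CT}, with a constant that does not depend on $\theta$.

\begin{lemma}\label{lem:weight}
There is a constant $C_1$ with the following property. For each $\theta\in(0,\theta_0]$ there is $\tau_\theta\in(0,1]$ such that
\[
\|w\Lambda_\theta(g,\psi)\|\le C_1(\|wg\|+\|w\psi\|)
\]
for every locally Lipschitz function $w=w(x')\ge1$ with $|\nabla w|\le\tau_\theta w$.
\end{lemma}

\begin{proof}
Let $q^\theta=q$ in $S_h$, and let $q^\theta=qe^{2i\theta}$ outside $S_h$. On $H^1(\R^n)$ put
\[
b(U,V)=\int_{\R^n}(\nabla U\cdot\nabla\ov V-q^\theta U\ov V)\dd x .
\]
Let $\cE u$ be the extension of $u\in H^1(S_h)$ by \eqref{eq:rad} with $\omega_j^\theta$ in place of $\omega_j$. Since $\im\omega_j^\theta\ge c_\theta(1+|\xi|)$, the operator $\cE:H^1(S_h)\to H^1(\R^n)$ is bounded. Green's formula gives $b(\cE u,V)=a^\theta(u,V|_{S_h})$. We claim that
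\begin{equation}\label{eq:b}
\|U\|_{H^1}\le C_\theta\sup\{|b(U,V)|:\|V\|_{H^1}\le1\}.
\end{equation}
Indeed, write $U=\cE(U|_{S_h})+U_0$, where $U_0$ vanishes in $S_h$. Then $b(U,U_0)=b(U_0,U_0)$. Also $|b(U_0,U_0)|\ge c_\theta\|U_0\|_{H^1}^2$, because $\im q^\theta$ has a positive lower bound outside $S_h$. This bounds $U_0$. The identity $a^\theta(U|_{S_h},V|_{S_h})=b(U,V)-b(U_0,V)$ then bounds $U|_{S_h}$, and \eqref{eq:b} follows.

By Fatou's lemma, applied to $\min(w,M)$ as $M\to\infty$, we may assume that $w$ is bounded. Suppose $|\nabla w|\le\tau w$ with $\tau\le1$. Let $u$ and $u_1$ solve \eqref{eq:theta} with data $(g,\psi)$ and $(wg,w\psi)$, and put $U=w\cE u$. Then $b(\cE u,wV)=b(\cE u_1,V)$, so
\[
|b(U-\cE u_1,V)|=\Bigl|\int_{\R^n}\nabla w\cdot(\cE u\,\nabla\ov V-\ov V\,\nabla\cE u)\dd x\Bigr|\le3\tau\|U\|_{H^1}\|V\|_{H^1}.
\]
By \eqref{eq:b}, $\|U-\cE u_1\|_{H^1}\le3\tau C_\theta\|U\|_{H^1}$. If $6\tau C_\theta\le1$, this gives $\|U\|_{H^1}\le2\|\cE u_1\|_{H^1}$, and therefore
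\[
\|U-\cE u_1\|_{H^1}\le6\tau C_\theta\|\cE\|\,\|u_1\|_{H^1(S_h)} .
\]
Choose $\tau_\theta$ so small that also $6\tau_\theta C_\theta\|\cE\|\le1$. Then $\|wu\|_{H^1(S_h)}\le2\|u_1\|_{H^1(S_h)}$. The right-hand side is at most $C(\|wg\|+\|w\psi\|)$ with $C$ independent of $\theta$. The trace theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:rellich}
Let $k_1,k_2>0$ and $D=\varnothing$, and let $\cA$ be an isomorphism. Let $u$ solve \eqref{eq:var}, where $g\in L^2(S_h)$ has bounded support. If $\gamma_ju\in X_{k_j}$ for $j=1,2$, then $\gamma_1u=\gamma_2u=0$.
\end{theorem}

\begin{proof}
Put $\phi=(\gamma_1u,\gamma_2u)$, $X=X_{k_1}\times X_{k_2}$ and $R_\theta=(T_1-T_1^\theta)\oplus(T_2-T_2^\theta)$. Then $u$ solves \eqref{eq:theta} with $\psi=R_\theta\phi$, that is,
\begin{equation}\label{eq:fix}
\phi=\Lambda_\theta(g,R_\theta\phi).
\end{equation}
For $|s|\le1$ write $1-\sqrt{1-s}=\sum_{m\ge1}c_ms^m$, where $c_m>0$ and $\sum c_m=1$. For $|\xi|\ge k_j$ we have $i\omega_j^\theta=-|\xi|\sqrt{1-e^{2i\theta}k_j^2/|\xi|^2}$, with the principal root, and this also holds for $\theta=0$. Hence
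\[
T_j-T_j^\theta=k_j\sum_{m\ge1}c_m(1-e^{2im\theta})J_{k_j}^{2m-1}\qquad\text{on }X_{k_j}.
\]
For $0<\tau\le1$ and integers $N\ge0$ we use the weights
\[
w_{N,\tau}(x')=\Bigl(\sum_{l=0}^N\frac{(\tau|x'|)^{2l}}{(l!)^2}\Bigr)^{1/2}.
\]
They satisfy $1\le w_{N,\tau}\le e^{\tau|x'|}$. The Cauchy--Schwarz inequality gives $|\nabla w_{N,\tau}|\le\tau w_{N,\tau}$ and $\lim_{N\to\infty}w_{N,\tau}\ge\frac12e^{\tau|x'|/2}$. Applying Lemma \ref{lem:gap} to each term of $w_{N,\tau}^2$, we obtain
\begin{equation}\label{eq:R}
\|w_{N,\tau}R_\theta\psi\|\le\eta(\theta)\|w_{N,\tau}\psi\|\qquad\text{for all }\psi\in X,
\end{equation}
where $\eta(\theta)=\max(k_1,k_2)\sum_mc_m|1-e^{2im\theta}|$. This number is independent of $N$ and $\tau$, and it tends to $0$ as $\theta\to0$.

\smallskip
{\bf Step 1.} We prove that $|x'|^N\phi\in L^2$ for every $N$.

Let $E_j$ be Stein's extension operator for the ball $\{|\xi|<k_j\}$, which is bounded on $H^l$ for every $l\ge0$ \cite[Chapter VI, Theorem 5]{Stein}. Define $\Pi_j$ by
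\[
\widehat{\Pi_j\psi_j}=\hat\psi_j-E_j\bigl(\hat\psi_j|_{\{|\xi|<k_j\}}\bigr).
\]
Then $\Pi=\Pi_1\oplus\Pi_2$ maps $L^2(\R^d)^2$ into $X$ and is the identity on $X$. Moreover, $\||x'|^l\Pi\psi\|\le C_l\sum_{i\le l}\||x'|^i\psi\|$. Fix $N$. Since $\tau\le1$, there is a constant $M_N$, \emph{independent of $\tau$}, such that $\|w\Pi\psi\|\le M_N\|w\psi\|$ both for $w=1$ and for $w=w_{N,\tau}$.

Choose $\theta$ with $C_1M_N\eta(\theta)\le1/2$, and then take $\tau=\tau_\theta$. By Lemma \ref{lem:weight} and \eqref{eq:R}, the operator $K\psi=\Lambda_\theta(0,R_\theta\Pi\psi)$ has norm at most $1/2$ both on $L^2$ and on the space with weight $w_{N,\tau}$. The function $\phi^0=\Lambda_\theta(g,0)$ belongs to both spaces, and \eqref{eq:fix} reads $\phi=\phi^0+K\phi$. Thus $\phi=\sum_{m\ge0}K^m\phi^0$, and the series converges in the weighted space.

\smallskip
{\bf Step 2.} We prove that $\phi$ decays exponentially.

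Now fix $\theta$ with $C_1\eta(\theta)\le1/2$, and put $\tau=\tau_\theta$. These choices do not depend on $N$. From \eqref{eq:fix}, \eqref{eq:R} and Lemma \ref{lem:weight} we get
\[
\|w_{N,\tau}\phi\|\le C_1\|e^{\tau|x'|}g\|+\tfrac12\|w_{N,\tau}\phi\| .
\]
The last term is finite by Step 1, so it can be absorbed. Letting $N\to\infty$ shows that $e^{\tau|x'|/2}\phi\in L^2$. Both components of $\hat\phi$ are therefore real-analytic on $\R^d$. Each vanishes on a ball, so $\phi=0$.
\end{proof}

\subsection{Obstacles and local inhomogeneities}

\begin{theorem}\label{thm:local}
Let $\cC=(q,D,\cB)$ and $\cC'=(q',D',\cB')$ be configurations such that $q=q'$ outside a bounded set. If $\cC'$ is well-posed, then so is $\cC$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We show that it is enough to prove that $\cA$ is injective.

For large $h$, choose $\chi\in C_0^\infty(S_h)$ equal to $1$ near $\ov D\cup\ov{D'}\cup\operatorname{supp}(q-q')\cup\ov{B_1}$, and put $K=\Om\cap\operatorname{supp}\chi$. Let $a'$ and $V_h'$ be the form and the space for $\cC'$. For $u\in V_h$ and $v\in V_h'$,
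\[
a'((1-\chi)u,v)=a(u,(1-\chi)v)-\int u\,(2\nabla\chi\cdot\nabla\ov v+\ov v\Delta\chi)\dd x .
\]
Since $\cC'$ is well-posed, $\|(1-\chi)u\|\le C(\|\cA u\|_{V_h^*}+\|u\|_{L^2(K)})$. Together with \eqref{eq:re}, this gives
\[
\|u\|_{H^1}\le C(\|\cA u\|_{V_h^*}+\|u\|_{L^2(K)}).
\]
The restriction $V_h\to L^2(K)$ is compact. If $\cA$ is injective, the usual compactness argument removes the last term, and $\cA$ is an isomorphism by Lemma \ref{lem:form}.

\smallskip
{\bf Step 2.} We show that the medium $q_0=q+i1_{B_1}$, with no obstacle, is well-posed.

By \eqref{eq:im}, a solution of the homogeneous problem for $q_0$ vanishes in $B_1$. By unique continuation it vanishes everywhere. Step 1, applied to this configuration, proves the claim.

\smallskip
{\bf Step 3.} We show that $\cA$ is injective.

Let $\cA u=0$, and extend $u$ by \eqref{eq:rad}. By \eqref{eq:im}, $\widehat{\gamma_ju}$ vanishes wherever $\re\omega_j>0$. If $\im k_2^2>0$, this gives $\gamma_2u=0$. If $k_2>0$, it gives $\gamma_ju\in X_{k_j}$ for $j=1,2$. In that case $(1-\chi)u$, extended by zero to $\ov D$, solves \eqref{eq:var} for the medium $q_0$ with the compactly supported source $2\nabla\chi\cdot\nabla u+u\Delta\chi\in L^2$. It has the same traces as $u$ on $\G_{\pm h}$, so $\gamma_2u=0$ by Theorem \ref{thm:rellich}. In both cases $u=0$ in $U_{-h}^-$. Since $\Om$ is connected, $u=0$ by unique continuation.
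\end{proof}

Lemma \ref{lem:layer} and Theorem \ref{thm:local} answer the question left open in \cite[Remark 3.8]{LZ}.

\begin{corollary}\label{cor:direct}
Let $f$ be bounded and measurable, and let the medium $q$ agree with $q_f$ outside a bounded set. Then $(q,D,\cB)$ is well-posed for every obstacle $D$ and every boundary condition \eqref{eq:bc}. This includes sound-soft and sound-hard obstacles in lossless media.
\end{corollary}

\section{The scattering problem with incident point sources}\label{sec4}

Let $\cC$ be well-posed, and let $\cG g$ be the solution of (BVP). The operator $\cG$ is bounded from $L^2$ of a bounded subset of $\Om$ into $H^1(\Om_h)$. We have $\cG P\varphi=\varphi$ whenever $\varphi\in H^2$ has compact support in $\Om$. Lemma \ref{lem:form} gives the reciprocity and passivity relations
\begin{equation}\label{eq:rec}
\int g'\,\cG g\dd x=\int g\,\cG g'\dd x,\qquad \im(\cG g,g)\ge0 .
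\end{equation}

Let $U^+=U^+_{h_0}$ be a half-space contained in $\Om$ in which $q=k_1^2$. With $r=|x-z|$, the incident point source is
\[
\Phi(x,z)=\frac i4\Bigl(\frac{k_1}{2\pi r}\Bigr)^{n/2-1}H^{(1)}_{n/2-1}(k_1r).
\]
For $z\in U^+$, take $\chi\in C_0^\infty(U^+)$ equal to $1$ near $z$. The total field is
\begin{equation}\label{eq:G}
G(\cdot,z)=\chi\Phi(\cdot,z)+\cG\bigl(2\nabla\chi\cdot\nabla\Phi(\cdot,z)+\Phi(\cdot,z)\Delta\chi\bigr).
\end{equation}
By uniqueness, it does not depend on $\chi$, and it is the kernel of $\cG$ for sources in $U^+$. The scattered field of \cite{LZ} is $G$ minus a known incident field, so the two carry the same information.

\begin{lemma}\label{lem:G}
The function $G-\Phi$ is symmetric and real-analytic on $U^+\times U^+$. So is $\im G$, and
\begin{equation}\label{eq:psd}
\im G(z,z)\ge0,\qquad|\im G(x,z)|^2\le\im G(x,x)\,\im G(z,z).
\end{equation}
\end{lemma}

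\begin{proof}
By \eqref{eq:G} and \eqref{eq:rec}, $G-\Phi$ is smooth and symmetric, and it solves the Helmholtz equation in each variable. It is thus annihilated by the elliptic operator $\Delta_x+\Delta_z+2k_1^2$, and so it is real-analytic. The function $\im\Phi$ is entire in $r^2$. Finally, \eqref{eq:rec} with real $g$ shows that $\im G$ is a positive semidefinite kernel.
\end{proof}

The three-ball inequality is classical. We recall its proof because we shall need exponents close to $1$.

\begin{lemma}\label{lem:3ball}
Let $0<r_1<r_2<r_3$ and $0<\alpha<\log(r_3/r_2)/\log(r_3/r_1)$. There is $C$ such that every solution of $Pv=0$ in $B_{r_3}(y)$ satisfies
\[
\|v\|_{L^2(B_{r_2}(y))}\le C\|v\|_{L^2(B_{r_1}(y))}^\alpha\|v\|_{L^2(B_{r_3}(y))}^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
Take $y=0$ and $\lambda\in(n+1)/2+\N$. Separation of variables gives the Carleman estimate
\[
(\lambda-1)\||x|^{-\lambda}\psi\|\le2\||x|^{2-\lambda}\Delta\psi\|
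\]
for $\psi\in H^2$ with compact support in $\R^n\setminus\{0\}$. Let $0<s_1<r_1$ and $r_2<s_3<r_3$. Apply the estimate to $\chi v$, where $\chi\in C_0^\infty(B_{r_3}\setminus\ov{B_{s_1}})$ equals $1$ near $\{r_1\le|x|\le s_3\}$. For large $\lambda$ the term $qv$ is absorbed, and Caccioppoli's inequality gives
\[
\|v\|_{L^2(B_{r_2})}\le C\bigl((r_2/s_1)^\lambda\|v\|_{L^2(B_{r_1})}+(r_2/s_3)^\lambda\|v\|_{L^2(B_{r_3})}\bigr).
\]
Optimizing in $\lambda$ yields the exponent $\log(s_3/r_2)/\log(s_3/s_1)$, and hence all smaller ones. Now take $s_1$ close to $r_1$ and $s_3$ close to $r_3$.
\end{proof}

The following approximation property is a version, for radiating fields, of the quantitative Runge theorem of R\"uland and Salo \cite{RS}.

\begin{theorem}\label{thm:runge}
Let $\ov{B_R(z)}\subset\Om$, and let $Q$ be a ball contained in $B_R(z)\setminus\ov{B_{R/2}(z)}$. There are $C,\mu>0$ with the following property. For every $v\in L^2(B_R(z))$ with $Pv=0$ and every $\varepsilon\in(0,1]$, there is $g\in L^2(Q)$ such that
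\[
\|\cG g-v\|_{L^2(B_{R/4}(z))}\le C\varepsilon\|v\|_{L^2(B_R(z))},\qquad\|g\|\le C\varepsilon^{-\mu}\|v\|_{L^2(B_R(z))}.
\]
\end{theorem}

\begin{proof}
Take $z=0$, and let $K:L^2(Q)\to L^2(B_{R/4})$ be the restriction of $\cG$. For $\psi\in L^2(B_{R/4})$ put $w=\cG\ov\psi$. By \eqref{eq:rec}, $K^*\psi=\ov w|_Q$. Let $\chi\in C_0^\infty(B_{3R/4})$ equal $1$ on $B_{5R/8}$. Then $(v,\psi)=\int wP(\chi v)\dd x$. By Caccioppoli's inequality,
\[
|(v,\psi)|\le C\|v\|_{L^2(B_R)}\|w\|_{L^2(B_{3R/4}\setminus B_{5R/8})}.
\]
The function $w$ solves $Pw=0$ in the connected annulus $B_R\setminus\ov{B_{R/4}}$, where its norm is at most $C\|\psi\|$. Lemma \ref{lem:3ball}, applied along finitely many chains of balls, gives some $\alpha\in(0,1)$ with
\[
\|w\|_{L^2(B_{3R/4}\setminus B_{5R/8})}\le C\|K^*\psi\|^\alpha\|\psi\|^{1-\alpha}\le C(\varepsilon^{-\mu}\|K^*\psi\|+\varepsilon\|\psi\|),
\]
where $\mu=(1-\alpha)/\alpha$. Thus $(\varepsilon^{-\mu}K^*\psi,\varepsilon\psi)\mapsto(\psi,v)$ is a linear functional of norm at most $C\|v\|_{L^2(B_R)}$ on a subspace of $L^2(Q)\times L^2(B_{R/4})$. Represent it by a pair $(g_1,e_1)$ with the same bound. Then $v=K(\varepsilon^{-\mu}g_1)+\varepsilon e_1$ in $B_{R/4}$, and we take $g=\varepsilon^{-\mu}g_1$.
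\end{proof}

\section{The inverse scattering problem}\label{sec5}

Let $b,c>h_0$, and let $\Sigma_s\subset\G_b$ and $\Sigma_r\subset\G_c$ be nonempty relatively open sets. They carry the sources and the receivers, and they may be arbitrarily small and disjoint.

\medskip
\noindent{\bf Inverse Scattering Problem (ISP):} Given $k_1$ and either $G(x,z)$ or $|G(x,z)|$ for $x\in\Sigma_r$ and $z\in\Sigma_s$, $x\ne z$, find $D$, $\cB$ and $q|_\Om$.
\medskip

Throughout this section $\cC$ and $\wi\cC$ are well-posed configurations with $U^+\subset\Om\cap\wi\Om$ and $q=\wi q=k_1^2$ in $U^+$. A tilde marks the objects that belong to $\wi\cC$. We do not assume that $k_2=\wi k_2$. We consider two hypotheses on the data:
\begin{itemize}
\item[(a)] $G(x,z)=\wi G(x,z)$ for all $x\in\Sigma_r$, $z\in\Sigma_s$ with $x\neq z$;
\item[(b)] $b=c$, and $|G(x,z)|=|\wi G(x,z)|$ for all $x\in\Sigma_r$, $z\in\Sigma_s$ with $x\neq z$.
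\end{itemize}

\begin{lemma}\label{lem:phase}
Hypothesis {\rm(b)} implies hypothesis {\rm(a)}.
\end{lemma}

\begin{proof}
The function $|G|^2-|\wi G|^2$ is real-analytic on $\G_b\times\G_b$ away from the diagonal. This set is connected if $n\ge3$. If $n=2$, it has two components, which are exchanged by $(x,z)\mapsto(z,x)$. By analyticity and symmetry, $|G|=|\wi G|$ on the whole set.

The expansions of the Bessel functions give
\[
\re\Phi=Y(r)=r^{2-n}A_1(r^2)+A_2(r^2)\log r,
\]
with $A_1,A_2$ entire. For odd $n$ we have $A_2\equiv0$ and $A_1(0)\ne0$, and for even $n$ we have $A_2(0)\ne0$. In neither case does $Y(|t|)$ agree, for small real $t\ne0$, with a function meromorphic at $0$. For odd $n$ that function would be even and have a pole of odd order. For even $n$ it would make $\log t$ meromorphic at $0$.

Fix $z\in\G_b$. By Lemma \ref{lem:G}, $G(x,z)=Y(|x-z|)+p(x)+im(x)$, where $p$ and $m$ are real-valued and real-analytic on $\G_b$. Write $\wi G$ in the same way. Then
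\[
(p-\wi p)(2Y+p+\wi p)=\wi m^2-m^2\qquad\text{on }\G_b\setminus\{z\}.
\]
If $p\not\equiv\wi p$, restrict this identity to a line $x=z+te$, $|e|=1$, on which $p\not\equiv\wi p$, and solve for $Y(|t|)$. The result is meromorphic at $t=0$, a contradiction. Hence $p\equiv\wi p$ and $m^2\equiv\wi m^2$. By analyticity, $m\equiv\wi m$ or $m\equiv-\wi m$. In the second case \eqref{eq:psd} gives first $m(z)=\wi m(z)=0$ and then $m\equiv\wi m\equiv0$. So $G(\cdot,z)=\wi G(\cdot,z)$ on $\G_b\setminus\{z\}$ in both cases.
\end{proof}

We call a connected open set $O$ an \emph{agreement domain} if $U^+\subset O\subset\Om\cap\wi\Om$ and $q=\wi q$ a.e. in $O$.

\begin{lemma}\label{lem:cont}
Assume {\rm(a)}, and let $O$ be an agreement domain. Then $\cG g=\wi\cG g$ in $O$ for every $g\in L^2(O)$ with bounded support.
\end{lemma}

\begin{proof}
For $z\in U^+$, the function $w=G(\cdot,z)-\wi G(\cdot,z)$ solves the Helmholtz equation in $U^+$. By \eqref{eq:G}, it lies in $H^1(U^+\cap S_h)$ and satisfies \eqref{eq:rad} in $U_h^+$ for large $h$. Taking Fourier transforms in $x'$ gives $\hat w(\xi,x_n)=e^{i(x_n-h)\omega_1(\xi)}\hat w(\xi,h)$ for all $x_n>h_0$. So $w$ vanishes in $U^+$ as soon as it vanishes on one horizontal plane in $U^+$.

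By analyticity, $G-\wi G$ vanishes on $\G_c\times\G_b$. It therefore vanishes on $U^+\times\G_b$. By symmetry and the same argument, it vanishes on $U^+\times U^+$. For $g'\in C_0^\infty(U^+)$, the function $(\cG-\wi\cG)g'$ thus vanishes in $U^+$, and hence in $O$ by unique continuation. By \eqref{eq:rec}, $(\cG-\wi\cG)g=0$ in $U^+$ for every $g$ as in the statement. This function solves $Pw=0$ in $O$, so it vanishes there.
\end{proof}

We first recover a continuous interface. The argument uses solutions that concentrate at one point of the interface, in the spirit of the localized potentials of \cite{HPS}.

\begin{lemma}\label{lem:interface}
Assume {\rm(a)}. Let $q$ and $\wi q$ be of the form \eqref{eq:qf} with continuous $f$ and $\wi f$, and let $\ov D\subset\{x_n<f(x')\}$ and $\ov{\wi D}\subset\{x_n<\wi f(x')\}$. Then $f=\wi f$ and $k_2^2=\wi k_2^2$.
\end{lemma}

\begin{proof}
The set $O=\{x_n>\max(f,\wi f)(x')\}$ is an agreement domain. Its complement $F$ has positive measure in every neighbourhood of each of its points. Suppose that the conclusion fails. Then, near some point of $\pa O$, the function $q-\wi q$ equals a nonzero constant $\kappa$ a.e. on $F$. This constant is $k_2^2-k_1^2$ where $f>\wi f$, it is $k_1^2-\wi k_2^2$ where $f<\wi f$, and it is $k_2^2-\wi k_2^2$ if $f\equiv\wi f$.

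Take a point of $O$ close to that boundary point, let $z$ be a nearest point of $F$, and let $y$ be the midpoint of the two. With $\rho=|z-y|$ we have $\ov{B_\rho(y)}\cap F=\{z\}$. Choose a ball $B$ centred at $z$ such that $y\notin\ov B$, $\ov B\subset\Om\cap\wi\Om$ and $q-\wi q=\kappa$ a.e. on $F\cap B$. Let $\zeta=e+ie'$, where $e=(z-y)/\rho$ and $e'$ is a unit vector orthogonal to $e$. The functions
\[
H_j(x)=|x-y|^{2-n}m(x)^j,\qquad m(x)=\frac{\rho\,(x-y)\cdot\zeta}{|x-y|^2},
\]
are harmonic for $x\ne y$, being Kelvin transforms of harmonic polynomials. We have $m(z)=1$ and $|m|<1$ on $F\setminus\{z\}$. Let $\chi\in C_0^\infty(B)$ equal $1$ near $z$, and put
\[
N_j=\|\chi H_j\|_{L^2(F)},\qquad U_j=\chi H_j/N_j .
\]
Then $N_j^{1/j}\to1$. Consequently $U_j\to0$ uniformly on $F$ outside each neighbourhood of $z$, and $\Delta U_j\to0$ uniformly on $F$. The functions $p_j=1_FPU_j$ and $p_j'=1_FP\ov{U_j}$ therefore tend weakly to $0$ in $L^2(B)$. The same holds for the functions $\wi p_j$ and $\wi p_j'$ formed with $\wi P$.

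Put $g_j=1_OPU_j$ and $g_j'=1_OP\ov{U_j}$. These do not change if $P$ is replaced by $\wi P$. Since $U_j=\cG(g_j+p_j)$ and $\ov{U_j}=\cG(g_j'+p_j')$, reciprocity gives
\[
\int g_j'\,\cG g_j\dd x=\int g_j'U_j\dd x-\int p_j\ov{U_j}\dd x+\int p_j\,\cG p_j'\dd x .
\]
The last term tends to $0$, because $\cG$ is compact on $L^2(B)$. Subtract the corresponding identity for $\wi\cC$. The left-hand sides agree by Lemma \ref{lem:cont}, so
\[
0=\int_F(q-\wi q)|U_j|^2\dd x+o(1)=\kappa+o(1).
\]
This is a contradiction.
\end{proof}

For general media we use the following result. It is Theorem 2.1(iii) of \cite{CFKU} for the Euclidean metric and zero magnetic potentials.

\begin{theorem}[C\^arstea, Feizmohammadi, Krupchyk and Uhlmann]\label{thm:CFKU}
Let $n\ge2$, let $B$ be a ball centred at $0$, and let $P_j=-\Delta-q_j$ with $q_j\in L^\infty(B;\mathbb C)$, $j=1,2$. Suppose that $0$ is not a Dirichlet eigenvalue of $P_1$ in $B$, and let $G_B$ be its Dirichlet Green's function. Let $U$ be a smaller concentric ball, and let $W\subset U$ be one side of a smooth hypersurface through $0$. Let $\varphi\in L^2(U)$ vanish on $W$. Suppose that $H$ is locally square integrable on
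\[
\bigl((W\times U)\cup(U\times W)\bigr)\setminus\{x=y\},
\]
vanishes for $y\in W$, and satisfies on this set
\[
P_{1,x}H=0,\qquad P_{2,y}H=\varphi(y)G_B(x,y).
\]
Then $\varphi=0$ a.e. near $0$.
\end{theorem}

Our data concern the radiating Green's function rather than $G_B$. To correct for the difference, we transfer local solutions from one medium to the other. Transfer of solutions is an idea of \cite{OAI}; here it is obtained from Theorem \ref{thm:runge}.

\begin{lemma}\label{lem:local}
Assume {\rm(a)}. Let $O$ be an agreement domain, let $W_0\subset O$ be an open ball, and let $z\in\pa W_0\cap\Om\cap\wi\Om$. Then $q=\wi q$ a.e. near $z$.
\end{lemma}

\begin{proof}
Translate $z$ to $0$. Take $R$ smaller than the radius of $W_0$, and so small that $\ov{B_R}\subset\Om\cap\wi\Om$ and $P$ has a Dirichlet inverse $\cG_B$ on $B=B_R$. Choose a ball $Q\subset W_0\cap(B_R\setminus\ov{B_{R/2}})$, and let $\mu$ be the exponent in Theorem \ref{thm:runge}. Put $\rho=R/12$, and let $B_\rho(y_0)\subset W_0$ be the ball tangent to $\pa W_0$ at $0$. Then $B_{2\rho}(y_0)\subset B_{R/4}$. For small $\delta>0$, Lemma \ref{lem:3ball} holds for $\wi P$ and the radii $\rho$, $(1+\delta)\rho$, $2\rho$ with an exponent $\alpha$ such that
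\[
\sigma:=\alpha-\mu(1-\alpha)>0 .
\]
Fix such a $\delta$, and put $U=B_{\delta\rho}$ and $W=U\cap B_\rho(y_0)$. Note that $U\subset B_{(1+\delta)\rho}(y_0)$.

Let $Pv=0$ in $B$ and $\|v\|_{L^2(B)}=1$. Let $g_j\in L^2(Q)$ be given by Theorem \ref{thm:runge} with $\varepsilon=2^{-j}$, and put $v_j=\wi\cG g_j$. Then $\wi Pv_j=0$ in $B_{R/4}$, and $v_j=\cG g_j$ in $B_\rho(y_0)$ by Lemma \ref{lem:cont}. Hence
\[
\|v_{j+1}-v_j\|_{L^2(B_\rho(y_0))}\le C2^{-j},\qquad\|v_{j+1}-v_j\|_{L^2(B_{2\rho}(y_0))}\le C2^{\mu j}.
\]
By Lemma \ref{lem:3ball}, $\|v_{j+1}-v_j\|_{L^2(U)}\le C2^{-\sigma j}$. So $v_j$ converges in $L^2(U)$ to a function $\cT v$ with
\[
\wi P\cT v=0\quad\text{in }U,\qquad\cT v=v\quad\text{in }W,\qquad\|\cT v\|_{L^2(U)}\le C .
\]
By unique continuation, the first two properties determine $\cT v$. Thus $\cT$ is a bounded linear operator on the space of $L^2$ solutions of $Pv=0$ in $B$.

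For $g\in L^2(W)$, the function $(\cG-\cG_B)g$ is such a solution. We may therefore define a bounded operator $\cH:L^2(W)\to L^2(U)$ by
\[
\cH g=\cG_Bg-\wi\cG g+\cT(\cG-\cG_B)g .
\]
It has three properties. First, $\cH g=\cG g-\wi\cG g=0$ in $W$, by Lemma \ref{lem:cont}. Second, $\wi P\cH g=(q-\wi q)\cG_Bg$ in $U$. Third, $\cH P\psi=0$ for $\psi\in C_0^\infty(W)$, because each of $\cG$, $\wi\cG$ and $\cG_B$ maps $P\psi=\wi P\psi$ to $\psi$.

By the third property, the transpose of $\cH$ takes values in the solutions of $Pw=0$ in $W$. By interior estimates, evaluation of these solutions at $x\in W$ is bounded in the $L^2$ norm, locally uniformly in $x$. Hence $\cH g(y)=\int H(x,y)g(x)\dd x$ for $g\in C_0^\infty(W)$, with a kernel $H\in L^2_{\rm loc}(W\times U)$. The three properties say that
\[
H=0\ \text{ on }W\times W,\qquad\wi P_yH=(q-\wi q)(y)G_B(x,y),\qquad P_xH=0 .
\]
Extend $H$ by zero to $U\times W$. Both equations hold there too, since $q=\wi q$ on $W$. Theorem \ref{thm:CFKU}, with $P_1=P$, $P_2=\wi P$ and $\varphi=q-\wi q$, completes the proof.
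\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\cC$ and $\wi\cC$ be well-posed configurations with $U^+\subset\Om\cap\wi\Om$ and $q=\wi q=k_1^2$ in $U^+$. If {\rm(a)} or {\rm(b)} holds, then $D=\wi D$, $\cB=\wi\cB$, and $q=\wi q$ a.e. in $\R^n\setminus\ov D$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:phase} we may assume (a). Let $\Om_\infty$ be the unbounded connected component of $\Om\cap\wi\Om$.

\smallskip
{\bf Step 1.} We prove that $\Om_\infty$ is an agreement domain.

Consider the open set of those points of $\Om_\infty$ near which $q=\wi q$ a.e., and let $O$ be its component containing $U^+$. Then $O$ is an agreement domain. If $O\ne\Om_\infty$, there is $z^0\in\pa O\cap\Om_\infty$. Take $y\in O$ close to $z^0$, and let $z$ be a point of $\pa O$ nearest to $y$. Then $z\in\Om_\infty$ and $B_{|z-y|}(y)\subset O$. By Lemma \ref{lem:local}, $q=\wi q$ a.e. near $z$. This gives $z\in O$, a contradiction.

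\smallskip
{\bf Step 2.} We prove that $D=\wi D$.

It is enough to show that $\Om=\Om_\infty=\wi\Om$. Suppose, say, that $\wi\Om\ne\Om_\infty$. Since $\wi\Om$ is connected, it contains a point $z$ of $\pa\Om_\infty$, and necessarily $z\in\pa D$. Choose a neighbourhood $Z\subset\wi\Om$ of $z$ in which $\pa D$ is a Lipschitz graph and $Z\setminus\ov D$ is connected. Then $Z\setminus\ov D\subset\Om_\infty$. There are also a unit vector $e$ and a constant $c_0>0$ such that $e\cdot\nu\ge c_0$ a.e. on $\pa D\cap Z$. After moving $z$ slightly along $\pa D$, we may assume that $z\in\Gd\cup\Gi$. Take $R$ so small that $\ov{B_R(z)}\subset Z$ and that $\pa D\cap B_R(z)$ lies in one of these two parts.

Let $v\in L^2(B_R(z))$ solve $\wi Pv=0$. Apply Theorem \ref{thm:runge} to $\wi\cC$, with a ball $Q\subset\Om_\infty$. By interior estimates, $v$ is a limit in $C^1(\ov{B_{R/8}(z)})$ of fields $\wi\cG g$ with $g\in L^2(Q)$. By Step 1 and Lemma \ref{lem:cont}, these fields equal $\cG g$ in $\Om_\infty$. They therefore satisfy the condition $\cB$ a.e. on $\pa D\cap B_{R/8}(z)$, and so does $v$.

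For small $R$ and an affine function $l$, let $v$ solve $\wi Pv=0$ in $B_R(z)$ with $v=l$ on the boundary. Scaling and $W^{2,p}$ estimates give
\[
\|v-l\|_{L^\infty}+R\|\nabla(v-l)\|_{L^\infty}\le CR^2\|l\|_{L^\infty(B_R(z))},
\]
with $C$ independent of $R$. If $z\in\Gd$, take $l=1$; then $|v|\ge1-CR^2$. If $z\in\Gi$, take $l=e\cdot(x-z)$; then $|\pa_\nu v+i\beta v|\ge c_0-CR$ a.e. on $\pa D\cap B_R(z)$. For small $R$, either bound contradicts the boundary condition.

\smallskip
{\bf Step 3.} We prove that $\cB=\wi\cB$.

We now know that $\Om=\wi\Om$ and that $q=\wi q$ a.e. in $\Om$. In particular $k_2^2=\wi k_2^2$. By Lemma \ref{lem:cont}, $\cG g=\wi\cG g$ for all $g\in L^2(\Om)$ with bounded support. Fix a large $h$. Such sources in $\Om_h$ are dense in $V_h^*$, so the corresponding solutions are dense in $V_h$. For the same reason they are dense in $\wi V_h$. Hence $V_h=\wi V_h$.

Each point of $\Gi$ has a neighbourhood on which some smooth element of $V_h$ equals $1$. Such a point cannot lie in the closure of $\wi\G_{\rm dir}$. Thus $\Gi\subset\wi\G_{\rm imp}$. By symmetry these sets are equal, and then $\Gd=\wi\G_{\rm dir}$. Finally, $a(u,v)=\wi a(u,v)$ holds for $u=\cG g$ and $v\in V_h$, and by density for all $u,v\in V_h$. This means that
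\[
\int_{\Gi}(\beta-\wi\beta)u\ov v\dd s=0\qquad\text{for all }u,v\in V_h,
\]
so $\beta=\wi\beta$ a.e. on $\Gi$.
\end{proof}

For the two-layered model, Corollary \ref{cor:direct} removes the well-posedness hypothesis.

\begin{corollary}\label{cor:main}
Let $n\ge2$, and let $q$ and $\wi q$ be of the form \eqref{eq:qf} with the same $k_1$ and with bounded measurable $f,\wi f\le h_0$. Suppose that a neighbourhood of the closure of each obstacle lies below the corresponding interface. If {\rm(a)} or {\rm(b)} holds, then
\[
f=\wi f\ \text{ a.e.},\qquad k_2^2=\wi k_2^2,\qquad D=\wi D,\qquad\cB=\wi\cB .
\]
\end{corollary}

\begin{proof}
Both configurations are well-posed by Corollary \ref{cor:direct}. Theorem \ref{thm:main} gives $D=\wi D$, $\cB=\wi\cB$ and $q=\wi q$ a.e. outside $\ov D$, and hence $k_2^2=\wi k_2^2$. Both media equal $k_2^2$ on $\ov D$, so $q=\wi q$ a.e. in $\R^n$. Since $k_1^2\ne k_2^2$, it follows that $f=\wi f$ a.e.
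\end{proof}

\begin{remark}{\rm
(i) Theorem \ref{thm:CFKU} is used only in Step 1 of the proof of Theorem \ref{thm:main}, through Lemma \ref{lem:local}. For continuous $f$ and $\wi f$, Lemma \ref{lem:interface} replaces that step. In this case Corollary \ref{cor:main} is independent of \cite{CFKU}, and it already contains \cite[Theorem 5.4]{LZ}.

(ii) The phaseless statement is proved only for $b=c$, because Lemma \ref{lem:phase} uses the behaviour of $G$ on the diagonal. We make no claim about phaseless data with $b\ne c$.}
\end{remark}

\end{document}
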